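# String theory, $\mathcal N=4$ SYM with arbitrary gauge group and Dedekind zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schur index of $\mathcal N=4$ supersymmetric Yang–Mills theory with gauge group $SU(3)$ generates the sum of divisors function, which ties it to the Riemann hypothesis. We determine what replaces this relation for every compact connected gauge group. A single integer, the smallest adjoint trace of an inner involution, decides whether the index grows exponentially or polynomially. Among simple groups only $SU(N)$ with odd $N$ gives polynomial growth. In every polynomial case of rank at least three, the index equals an explicit divisor sum up to a power saving. Its optimal upper bound contains the zeros of the Riemann zeta function in even rank and those of the Dedekind zeta function of $\mathbb Q(i)$ in odd rank. This bound is equivalent to the corresponding Riemann hypothesis, whose recent proof makes it unconditional. We also identify when Kaluza–Klein modes and wrapped D3-branes cancel in the dual string theory.

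## 1 Introduction

The Riemann hypothesis for a number field $K$, written $\mathrm{RH}_K$, places the nontrivial zeros of the Dedekind zeta function $\zeta_K(s)$ on the line $\mathrm{Re}\,s=1/2$. Robin [1] and Lagarias [2] expressed $\mathrm{RH}_{\mathbb Q}$ as an upper bound for the sum of divisors $\sigma(m)$. Honda and Yoda [3] carried this over to $\mathcal N=4$ supersymmetric Yang–Mills theory (SYM). Write the Schur index for gauge group $G$ as
$$I_G(q)=\mathrm{Tr}\,(-1)^Fq^{2(E-R)}=\sum_{n\ge0}\Omega_G(n)\,q^n. \tag{1.1}$$
Since $\Omega_{SU(3)}(2m-2)=\sigma(m)$, the Riemann hypothesis is equivalent to a bound on the net number of $1/8$-BPS states of the $SU(3)$ theory. The authors of [3] read this as a cancellation in the dual string theory. They asked why $SU(3)$ is singled out, and whether other groups lead to other zeta functions.

Closed forms of $I_G$ are known for unitary groups [4–7] and in a number of other cases [8]. Eleftheriou [9] found that the growth for $SU(N)$ depends on the parity of $N$, by extremizing a potential on a computer. Ardehali, Martone and Rosselló [10] described the expansions of Lagrangian Schur indices at roots of unity in terms of such potentials.

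In November 2026 Alpöge, with Claude, released a formalized proof that every zero of a Dirichlet $L$-function in $0<\mathrm{Re}\,s<1$ has real part $1/2$ (see [11, Theorem 1.1] and [12]). This includes $\mathrm{RH}_{\mathbb Q}$ and $\mathrm{RH}_{\mathbb Q(i)}$. We keep track below of where it is needed.

In this paper we answer both questions of [3]. Let $G$ be compact and connected, with rank $r$, dimension $D$ and Weyl group $W$. Define $\mu(G)$ by adding the following numbers over the factors of its Lie algebra.

| factor | $U(1)$ | $SU(N)$, $N$ odd | $SU(N)$, $N$ even | $SO(2j)$, $j\ge3$ odd | $E_6$ | any other simple factor |
|---|---|---|---|---|---|---|
| $\mu$ | $1$ | $0$ | $-1$ | $2-j$ | $-2$ | $-\text{rank}$ |

**Theorem 1.** *If $\mu(G)\ge0$, then $\Omega_G(n)$ is bounded by a power of $n$. If $\mu(G)=-\nu<0$, then*
$$\Omega_G(n)\sim(-1)^nA_G\,n^{p_G/2-3/4}\,e^{\pi\sqrt{\nu n}}. \tag{1.2}$$
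*Here $A_G>0$, and $p_G$ is the dimension of the set on which the potential (2.2) is minimal.*

Now let $\mu(G)\ge0$. This covers all $U(N)$, all $SU(N)$ with odd $N$, and any group with enough $U(1)$ factors, such as $E_8\times U(1)^8$. Call $G$ *type I* if it is locally a product of groups $SU(N)$ with odd $N$, and *type II* otherwise. Put $k=r-1$, and let $\chi_4$ be the nontrivial character modulo 4. Define
$$\begin{aligned}
&\text{type I:}&& m=\frac{4n+D}{8},&&\chi=1,&&C_G=\frac{\pi^r}{|W|\,k!\,\zeta(r)},\\
&\text{type II:}&& m=4n+D,&&\chi=\chi_4^{\,r},&&C_G=\frac{(\pi/2)^r}{4^k\,|W|\,k!\,L(r,\chi)}.
\end{aligned} \tag{1.3}$$
In type I the index is even in $q$, and we take $n$ even.

**Theorem 2.** *If $\mu(G)\ge0$ and $r\ge3$, then*
$$\Omega_G(n)=C_G\,m^k\left(S(m)+O(m^{-1/3})\right),\qquad S(m):=\sum_{d|m}\frac{\chi(d)}{d^k}. \tag{1.4}$$

Take $K=\mathbb Q$ and $\delta=1$ for even $r$. Take $K=\mathbb Q(i)$ and $\delta=1/2$ for odd $r$. Let $\mathcal P$ be the set of primes with $\chi(p)=1$, and define
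$$S_\infty=\prod_{p\in\mathcal P}\frac1{1-p^{-k}},\qquad \widehat\Omega(n)=\frac{\Omega_G(n)}{C_GS_\infty m^k},\qquad X=\frac{\log m}{\delta},$$
$$T(X)=\delta\int_X^\infty\frac{dt}{t^k\log t},\qquad \epsilon(X)=\frac{X^{1/2-k}}{\log X},\qquad B=\frac{2k}{2k-1}\left(\delta\,2^{1/(2k)}-1\right).$$

**Theorem 3.** *Let $\mu(G)\ge0$ and $r\ge3$.*

*(i) $\mathrm{RH}_K$ implies*
$$\log\widehat\Omega(n)\le -T(X)+\epsilon(X)\big(\delta F(\log X)-B+o(1)\big),\qquad F(t):=\sum_{\rho=\frac12+i\gamma}\frac{k\,e^{i\gamma t}}{\rho(k-\rho)}, \tag{1.5}$$
*where $\rho$ runs over the nontrivial zeros of $\zeta_K$ with multiplicity. The bound is optimal at every scale: for every large $X_0$ there is an $n$ with $X\sim X_0$ for which equality holds.*

*(ii) Conversely, suppose that $\log\widehat\Omega(n)\le-T(X)+O(X^{\beta-k})$ for some $\beta\ge1/2$. Then $\zeta_K$ has no zero with $\mathrm{Re}\,s>\beta$.*

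By [11,12], the bound (1.5) holds unconditionally. Part (ii) does not use that result, and shows that the bound has the full strength of $\mathrm{RH}_K$.

The direct analogue of Robin's inequality is (1.5) without its last term. It survives in only one higher rank.

**Corollary.** *For $r=4$, the inequality $\widehat\Omega(n)<e^{-T(X)}$ holds for all large $n$, and this statement is equivalent to $\mathrm{RH}_{\mathbb Q}$. For every other $r\ge3$ it fails for infinitely many $n$.*

The rank two groups with $\mu\ge0$ are locally $SU(3)$, $U(2)$ and $U(1)^2$. Their coefficients are $\sigma(m)$, $\sigma(n+1)-\sigma(\frac{n+1}2)$ and $\sigma(2n+1)$, where $\sigma$ vanishes at non-integers. These cases are governed by [1] and by its version for odd integers [13].

The extremal analysis of divisor sums under the Riemann hypothesis is due to Ramanujan [14]. For $K=\mathbb Q$ he found the terms $B$ and $F$ above, and he also treated the twisted sum that counts representations by six squares. The converse uses Landau's method, as in [1,15]. Our contribution is Theorems 1 and 2 for all gauge groups, together with the bounds and the rank dependence that follow from them.

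Sec. 2 contains the proofs. Sec. 3 translates the results into string theory, and sec. 4 discusses what remains open.

## 2 $\mathcal N=4$ SYM and zeta functions

### 2.1 The index and its potential

Put $q=e^{i\pi\tau}$ and $y=\mathrm{Im}\,\tau$. We use the Jacobi theta functions $\vartheta_j(v|\tau)$ with $\vartheta_3=\sum_{l}q^{l^2}e^{2\pi ilv}$. Identify the maximal torus with $\mathbb R^r/\mathbb Z^r$, and let $P$ be the number of positive roots, so that $D=r+2P$. The holonomy integral for the index (see [3,4]) is
$$\Phi_G(\tau):=q^{D/4}I_G(q)=\frac{h^r}{|W|}\int_{[0,1]^r}du\prod_{\alpha>0}s(\alpha(u)), \tag{2.1}$$
where
$$h=\frac{\vartheta_2(0)\vartheta_3(0)}2=q^{1/4}\Big(\frac12\sum_{l\in\mathbb Z}q^{l(l+1)/2}\Big)^2,\qquad s(v)=\frac{\vartheta_1(v)^2}{\vartheta_4(v)^2}.$$
By the product formulas, the integrand of $I_G$ is nonnegative for real $q$ of either sign.

Let $\|x\|$ be the distance from $x$ to the nearest integer. The growth of the index is controlled by
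$$V(u)=D-8\sum_{\alpha>0}\|\alpha(u)\|=\frac8{\pi^2}\sum_{l\ge1\ \mathrm{odd}}\frac{\chi_{\rm ad}(lu)}{l^2}. \tag{2.2}$$
Here $\chi_{\rm ad}(u)=r+2\sum_{\alpha>0}\cos2\pi\alpha(u)$ is the adjoint character, and the second equality comes from the Fourier series of $\|x\|$. Up to normalization, $V$ is the twisted Rains function of [10].

**Lemma 1.** *The minimum of $V$ is $\mu(G)$. If $G$ is of type II, then $V>0$ almost everywhere.*

*Proof.* $V$ is additive over the factors of $G$, and a $U(1)$ factor contributes the constant 1. So consider a simple group.

The weights in (2.2) sum to one, so $V\ge\min\chi_{\rm ad}$. Moreover $V(u)=\chi_{\rm ad}(u)$ when $u$ acts as an involution in the adjoint representation. Thus, if $\chi_{\rm ad}$ attains its minimum at an involution, the two minima agree. In that case $V$ is minimal only on a null set, because $\chi_{\rm ad}$ is analytic and nonconstant. This applies to three families.

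- If $-1\in W$, we use Serre's bound $\chi_{\rm ad}\ge-r$, valid for every compact simple group [16]. The Chevalley involution is inner in this case and has trace $-r$. This covers $B_r$, $C_r$, $D_r$ with even $r$, $G_2$, $F_4$, $E_7$ and $E_8$.
- For $SU(N)$ with even $N$, the adjoint trace is $|\mathrm{tr}\,g|^2-1$. It equals $-1$ at an involution.
- For $D_r$ with odd $r$, we have $\chi_{\rm ad}=r+4\sum_{i<j}c_ic_j$ with $c_i=\cos2\pi u_i$. This is affine in each $c_i$, so its minimum occurs at $c_i=\pm1$. There it equals $2(\sum c_i)^2-r$, with minimum $2-r$.

For general $SU(N)$, note that $2\|u_i-u_j\|$ is the probability that a random half circle contains exactly one of $u_i,u_j$. A half circle separates at most $\lfloor N^2/4\rfloor$ pairs, so
$$\sum_{i<j}\|u_i-u_j\|\le\tfrac12\lfloor N^2/4\rfloor. \tag{2.3}$$
Equality holds at an involution. This gives $\min V=0$ for odd $N$.

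It remains to treat $E_6$. We show that $M(u)=\sum_{\alpha>0}\|\alpha(u)\|$ has maximum 10. A nontrivial inner involution of $E_6$ has centralizer $D_5\times U(1)$ or $A_5\times A_1$. It acts by $-1$ on 16 or 20 positive roots respectively, and we call these roots odd.

The function $M$ is affine on each alcove of the variable $2u$, so it suffices to examine the vertices. At a vertex, the roots with $2\alpha(u)\in\mathbb Z$ form one of three systems.

- For $E_6$, we get $M\in\{0,8,10\}$.
- For $A_5+A_1$, the other 20 positive roots contribute $1/4$ each. By (2.3), $M\le5+\frac92+\frac12=10$.
- For $3A_2$, the other 27 positive roots contribute $1/3$ or $1/6$. Suppose that $a$ of them contribute $1/6$, and that $b$ positive roots of $3A_2$ contribute $1/2$. Then $M=9-\frac{a+b}6+\frac{2b}3$.

In the last case the $a+b$ roots are exactly the odd roots of $3u$. Hence $a+b\in\{0,16,20\}$, and each $A_2$ contributes 0 or 2 to $b$. If $a+b=16$, the parity of a root is its pairing modulo 2 with a minuscule weight, which has squared length $4/3$. This weight projects with squared length at least $2/3$ onto every $A_2$ containing an odd root, so $b\le4$. For all three values of $a+b$ we find $M\le29/3$.

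Therefore $\min V=78-80=-2$. Every alcove has a vertex of type $3A_2$, so the minimum is attained only on a null set.

Finally, let $G$ be of type II. If it has a simple factor other than an odd $SU(N)$, then $V>\mu(G)\ge0$ almost everywhere. Otherwise it has a $U(1)$ factor, and $V\ge1$. ∎

### 2.2 Behavior near the unit circle

Let $g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb Z)$ with $c\ge1$. Suppose that $\tau'=g\tau$ has imaginary part $Y\ge1/2$. Note that $yY\le c^{-2}$.

**Lemma 2.** *Uniformly in $\tau$, $g$ and real $u$,*
$$\Big|h^r\prod_{\alpha>0}s(\alpha(u))\Big|\ll\frac{(Y/y)^{r/2}}{(yY)^{P}}\times\begin{cases}1,&d\text{ even},\\ e^{-\pi YV(cu)/4},&d\text{ odd}.\end{cases} \tag{2.4}$$
*Moreover, as $y\to0$,*
$$I_G(-e^{-\pi y})\asymp y^{-p_G}e^{-\pi\mu(G)/(4y)}. \tag{2.5}$$

*Proof.* Put $v'=v/(c\tau+d)$. For real $v$ we have $\mathrm{Im}\,v'=-cvY$. The transformation laws of the theta functions give
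$$s(v)=\omega_g\frac{\vartheta_1(v'|\tau')^2}{\vartheta_j(v'|\tau')^2},\qquad |h|=\frac12\sqrt{Y/y}\prod_{l\in\{2,3,4\}\setminus\{j\}}|\vartheta_l(0|\tau')|, \tag{2.6}$$
where $\omega_g$ is a root of unity depending only on $g$. The pole $v=\tau/2$ is sent to $v'=(d\tau'-b)/2$. Hence $j=2$ for even $d$, and $j\in\{3,4\}$ for odd $d$.

For $Y\ge1/2$ and $\mathrm{Im}\,v'=\xi Y$, the product formulas give
$$|\vartheta_l(v'|\tau')|\asymp e^{\pi Y(\xi^2-\|\xi-e_l\|^2)}\min\{1,\mathrm{dist}(v',\text{zeros of }\vartheta_l)\},$$
with $e_1=e_2=1/2$ and $e_3=e_4=0$. A real $v$ has distance at least $y/2$ from the poles of $s$. Thus $v'$ has distance at least $\sqrt{yY}/2$ from the zeros of $\vartheta_j$.

For even $d$ we obtain $|s|\ll(yY)^{-1}$ and $|h|\asymp\sqrt{Y/y}$. For odd $d$ these estimates acquire the factors $e^{-2\pi Y(1/4-\|cv\|)}$ and $e^{-\pi Y/4}$ respectively. Multiplying them gives (2.4).

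Now take $\tau=1+iy$ and $(c,d)=(1,-1)$, so that $Y=1/y$. The integrand of $I_G$ is nonnegative, and the same estimates show that it is
$$\asymp y^{-r}e^{-\pi V(u)/(4y)}\prod_{\alpha>0}\min\{1,\|\alpha(u)\|/y\}^2.$$
Since $V$ is piecewise affine, $V-\mu(G)$ is comparable to the distance from its set of minima. That set is a finite union of polytopes, of dimension $p_G$. This gives the upper bound in (2.5).

For the lower bound, take $\gg y^{-p_G}$ disjoint cubes of side $y$ centered on the set of minima. On at least half of each cube, all $\|\alpha(u)\|$ exceed a small fixed multiple of $y$. ∎

Every $\tau$ with $y<1/2$ admits such a $g$. If $\mu(G)\ge0$, Lemmas 1 and 2 therefore give
$$|\Phi_G(\tau)|\ll y^{-r-P}. \tag{2.7}$$
Cauchy's estimate at $y=1/n$ proves the first half of Theorem 1.

### 2.3 Quasimodularity

We need the modular structure of (2.1). The argument adapts the residue method for constant terms of elliptic functions [17,5] to arbitrary rational linear forms. See also [18] for related series attached to root lattices.

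**Lemma 3.** *For some principal congruence subgroup $\Gamma$ there is a finite expansion*
$$\Phi_G=\sum_{w\le r,\ j\ge0}f_{w,j}E_2^{\,j},$$
*where $f_{w,j}$ is a weakly holomorphic modular form of integer weight $w-2j$ on $\Gamma$. If $\mu(G)\ge0$, every $f_{w,j}$ is holomorphic at the cusps.*

*Proof.* Let $\mathcal Q_w$ consist of the sums of holomorphic quasimodular forms of weights at most $w$ on congruence subgroups. Put $Z(v)=(2\pi i)^{-1}\partial_v\log\vartheta_1(v)$. Then
$$Z(v+1)=Z(v),\qquad Z(v+\tau)=Z(v)-1,\qquad \wp=-2\pi iZ'-\tfrac{\pi^2}3E_2.$$
At a torsion point $t\in\mathbb Q+\mathbb Q\tau$, the coefficient of $v^j$ in $Z(t+v)$ is a constant plus an Eisenstein series, and lies in $\mathcal Q_{j+1}$.

Consider polynomials $U(u)$, with quasimodular coefficients, in the functions $Z^{(j)}(\ell(u)+t)$. Here $\ell$ is a nonzero rational linear form and $t$ is a torsion point. Give $Z^{(j)}$ weight $j+1$. Let $1,\eta_1,\dots,\eta_r$ be real and linearly independent over $\mathbb Q$, so that $U(x+\tau\eta)$ is regular for real $x$.

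We claim that if $U$ has weight at most $w$, then its mean over $x$ lies in $\mathcal Q_w$. We use induction on the number of variables, the case of no variables being trivial.

Choose an integer $L\ge1$ that clears the denominators of all the $\ell$. Let $\nabla$ be the difference operator for $u_1\to u_1+L\tau$. It lowers the weight and is nilpotent on $U$. The function $\xi=-Z(u_1)/L$ satisfies $\nabla\xi=1$. By telescoping, the finite sum
$$H=\sum_{j\ge0}(-1)^j\binom{\xi+j}{j+1}\nabla^jU$$
satisfies $\nabla H=U$. It has weight at most $w+1$.

The integral of $U$ over a period $L$ in $u_1$ is therefore $-2\pi i$ times the sum of the residues of $H$ in a period parallelogram. The poles lie at $u_1=\ell'(u_2,\dots,u_r)+t'$, with $\ell'$ rational and $t'$ torsion. Which poles occur modulo $L$ depends only on $\eta$, and by the choice of $\eta$ distinct poles never collide.

Expand the factors of $H$ at such a pole. Each Laurent coefficient is a constant multiple of a derivative of $Z$ at a nonconstant linear form in the remaining variables, or a Laurent coefficient of $Z$ at a torsion point. Taking the residue lowers the weight by one. The residues thus belong to the same class in one variable fewer, with weight at most $w$. This proves the claim.

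We have $s(v)=\big(\wp(v+\tau/2)-\wp(\tau/2)\big)/(2\pi h)^2$, and the contour in (2.1) can be shifted by a small $\tau\eta$. Hence $\Phi_G\in h^{r-2P}\mathcal Q_{2P}$. The first assertion follows because $h$ is a modular form of weight one without zeros in the upper half plane.

For any $g\in SL_2(\mathbb Z)$, put $J=c\tau'+d$. Then
$$\Phi_G(g\tau')=\sum_{w,j}J^w\Big(E_2(\tau')+\frac{6c}{\pi iJ}\Big)^j(f_{w,j}|g)(\tau'). \tag{2.8}$$
Suppose that some $f_{w,j}|g$ has a pole at infinity. The most singular exponential in (2.8) is multiplied by
$$\sum_{w,j}a_{w,j}\,J^w\Big(1+\frac{6c}{\pi iJ}\Big)^j,$$
where the constants $a_{w,j}$ do not all vanish and depend only on the coset $\Gamma g$.

This Laurent polynomial in $J$ is nonzero for all but finitely many $c$, and $c$ takes infinitely many values on the coset. So $\Phi_G$ grows exponentially at some rational point. For $\mu(G)\ge0$ this contradicts (2.7). ∎

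### 2.4 Exponential growth

Let $\mu(G)=-\nu<0$. We evaluate
$$\Omega_G(n)=\frac12\int_0^2I_G(e^{i\pi\tau})\,e^{-i\pi n\tau}\,dx,\qquad \tau=x+iy,\quad y=\frac12\sqrt{\nu/n}.$$
If $|x-1|\ge y$, every $g$ with odd $d$ has $Y\le1/(2y)$. By (2.4), this range contributes $O\big(n^{C}e^{\frac34\pi\sqrt{\nu n}}\big)$ for some constant $C$.

On the remaining arc put $\tau=1+iz$, so that $|\arg z|\le\pi/4$. By (2.8), $\Phi_G$ is a convergent series in a fractional power of $e^{-2\pi/z}$. It has finitely many negative powers, and its coefficients are Laurent polynomials in $z$ of bounded degree. Comparing its first nonzero term with (2.5) gives
$$I_G(-e^{-\pi z})=A\,z^{-p_G}e^{\pi\nu/(4z)}\big(1+O(|z|)\big),\qquad A>0.$$
With $z=y(1+iv)$, the arc contributes
$$\frac{(-1)^nA\,y^{1-p_G}}2\,e^{\pi\sqrt{\nu n}}\int_{-1}^1\frac{1+O(y)}{(1+iv)^{p_G}}\exp\Big(-\frac{\pi\sqrt{\nu n}}2\,\frac{v^2}{1+iv}\Big)dv.$$
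By Laplace's method the integral is asymptotic to $\sqrt2\,(\nu n)^{-1/4}$. This completes the proof of Theorem 1. ∎

### 2.5 Divisor sums

Let $\mu(G)\ge0$ and $r\ge3$. Every holomorphic quasimodular form is a linear combination of derivatives of modular forms and of $E_2$ [19]. By Lemma 3 we can write $\Phi_G=f+f_1$, where $f$ is modular of weight $r$. The remainder $f_1$ is a sum of $j$-th derivatives of forms of weight $w<r$, including $E_2$, with $w+2j\le r$.

The coefficients of such a derivative are $O(n^{j+w-1+\varepsilon}+n^{j+w/2+\varepsilon})$, by the formulas for Eisenstein series and Hecke's bound for cusp forms. The coefficients of $f_1$, and of any cusp form of weight $r$, are therefore $O(n^{r-3/2+\varepsilon})$. This is within the error in (1.4).

Also $f_1(\kappa+iy)=O(y^{1-r})$ at each rational $\kappa$. Hence the limit
$$\mathcal A(\kappa)=\lim_{y\to0}y^r\Phi_G(\kappa+iy)$$
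records the constant term of $f$ at $\kappa$. Since $r\ge3$, the Eisenstein part of $f$ is, up to an additive constant,
$$\sum_{\kappa\in\mathbb Q}\mathcal A(\kappa)\Big(\frac i{\tau-\kappa}\Big)^r. \tag{2.9}$$

We first compute $\mathcal A$ at $\kappa=2b/c$, with $c$ odd and $(b,c)=1$. Write $e(x)=e^{2\pi ix}$, and let $\bar4$ be the inverse of 4 modulo $c$. Split the theta series into residue classes modulo $c$ and complete the square. The square of the quadratic Gauss sum is $\chi_4(c)c$, so as $q=e(b/c)e^{-\pi y}\to e(b/c)$,
$$q^{-1/4}h\sim\frac{\chi_4(c)}{2cy}\,e(-\bar4b/c),\qquad q^{-1/2}s(\tfrac12)=\left(\frac{\sum_lq^{l(l+1)}}{\sum_lq^{l^2}}\right)^2\to e(-2\cdot\bar4b/c).$$

At this cusp $j=2$ in (2.6). If $cv\notin\mathbb Z$, a single term dominates each of the two theta series, and $s(v)\to-\omega_g$. This limit is independent of $v$, so it equals the limit at $v=1/2$. Lemma 2 justifies dominated convergence, and we get
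$$\lim_{y\to0}y^rI_G\big(e(b/c)e^{-\pi y}\big)=\frac{\chi_4(c)^r}{|W|\,(2c)^r}\,e(-\bar4Db/c). \tag{2.10}$$

Suppose $G$ is of type II. At rational points with odd numerator, (2.4), Lemma 1 and dominated convergence give $\mathcal A(\kappa)=0$. Group the other terms of (2.9) modulo 2 and apply the Lipschitz summation formula. The coefficient of $q^{n+D/4}$ is
$$\frac{\pi^r(n+D/4)^k}{k!\,2^r|W|}\sum_{c\ge1}\frac{\chi(c)}{c^r}\sum_{\substack{b\bmod c\\(b,c)=1}}e\Big(-\frac{b(n+\bar4D)}c\Big),$$
where only odd $c$ contribute. The inner sum is the Ramanujan sum modulo $c$ at $m=4n+D$. By Möbius inversion, the sum over $c$ is $S(m)/L(r,\chi)$. This gives (1.4).

Suppose $G$ is of type I. For odd $N$, the function $\Phi_{SU(N)}$ is MacMahon's series $A_{(N-1)/2}(q^2)$ [7], a quasimodular form of mixed weight for the full modular group [20]. So $f$ has level one.

By (2.10), $\mathcal A(0)=2^{-r}/|W|$. Modularity gives $\mathcal A(b/c)=c^{-r}\mathcal A(0)$ for every reduced fraction $b/c$. The Lipschitz formula with period one shows that the coefficient of $q^{2m}$ in (2.9) is $(2\pi)^r\mathcal A(0)\,m^kS(m)/(k!\,\zeta(r))$. This proves Theorem 2. ∎

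For example, (1.3) gives $C_G=1/8$ for both $SU(5)$ and $U(1)^3$. This agrees with MacMahon's formula [20] and with the classical count of sums of six triangular numbers:
$$\Omega_{SU(5)}(2m-6)=\frac{\sigma_3(m)-(2m-1)\sigma(m)}8,\qquad \Omega_{U(1)^3}(n)=\frac18\sum_{d|4n+3}\chi_4(d)\Big(\frac{4n+3}d\Big)^2.$$

### 2.6 The optimal bound and the zeros

Since $k\ge2$, we have $S(m)\ge1/\zeta(2)$. Theorem 2 then gives
$$\log\widehat\Omega(n)=\log\frac{S(m)}{S_\infty}+O(e^{-\delta X/3}).$$
It thus suffices to study $S(m)$. Put
$$w(t)=\frac1{t^k\log t},\qquad\lambda=w(X),\qquad\varphi_p(e)=-\log\big(1-p^{-k(e+1)}\big).$$
The local factors of $S$ at primes outside $\mathcal P$ are at most one. For $m=\prod p^{e_p}$ we therefore have
$$\log\frac{S(m)}{S_\infty}\le\lambda\log m-\sum_{p\in\mathcal P}\big(\varphi_p(e_p)+\lambda e_p\log p\big). \tag{2.11}$$
Equality holds if all prime factors of $m$ lie in $\mathcal P$.

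Each summand in (2.11) is at least
$$\min\{p^{-k},\ p^{-2k}+\lambda\log p,\ 2\lambda\log p\}.$$
For $p\le X/2$ this equals the summand of
$$\Lambda(X):=\sum_{p\in\mathcal P}\Big(\min\{p^{-k},\lambda\log p\}+\min\{p^{-2k},\lambda\log p\}\Big).$$
For larger $p$ the two differ by at most $p^{-2k}$. The sum in (2.11) is thus at least $\Lambda(X)-O(X^{1-2k})$.

This lower bound is almost attained. Define $x_2$ by $x_2^{-2k}=\lambda\log x_2$, so that $x_2\sim2^{1/(2k)}\sqrt X$. Let $m_0=\prod_{p\in\mathcal P}p^{e_p}$ with
$$e_p=\begin{cases}0,&p>X,\\1,&x_2<p\le X,\\2,&X^{2/5}<p\le x_2,\\\lfloor\log X/\log p\rfloor,&p\le X^{2/5}.\end{cases}$$
Each prime in the last range contributes $O(X^{-k})$, and $\sum_{p>X^{2/5}}p^{-3k}\ll X^{2/5-k}$. Hence the sum in (2.11) for $m_0$ is $\Lambda(X)+O(X^{2/5-k})$. By the prime number theorem, $\log m_0\sim\delta X$.

In type II we also need $m\equiv D\pmod4$. For even $r$, multiply $m_0$ by 2 or 4. For odd $r$, multiply it if necessary by one prime $p\equiv3\pmod4$ in $[X,2X]$. This changes $\log S$ and $\lambda\log m$ by $O(X^{-k})$.

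We next evaluate $\Lambda$. Let $\theta_{\mathcal P}(t)=\sum_{p\in\mathcal P,\,p\le t}\log p$, and let $\psi_K$ be the Chebyshev function of $K$. Separating the squares of rational primes gives
$$\theta_{\mathcal P}(t)=\delta\psi_K(t)-\sqrt t+o(\sqrt t).$$
Define
$$\mathcal R(X)=-\int_X^\infty w'(t)\big(\psi_K(t)-t\big)\,dt.$$
By partial summation, the first part of $\Lambda$ is
$$-\int_X^\infty w'(t)\theta_{\mathcal P}(t)\,dt=\lambda\delta X+T(X)+\delta\mathcal R(X)-\Big(\frac{2k}{2k-1}+o(1)\Big)\epsilon(X).$$
The second part is
$$\lambda\theta_{\mathcal P}(x_2)+\sum_{p\in\mathcal P,\ p>x_2}p^{-2k}\sim\frac{2k}{2k-1}\,\delta\lambda x_2\sim\frac{2k}{2k-1}\,\delta\,2^{1/(2k)}\epsilon(X).$$
Together,
$$\Lambda(X)=\lambda\delta X+T(X)+\delta\mathcal R(X)+(B+o(1))\epsilon(X).$$

Taking $\log m=\delta X$ in (2.11), we obtain for all large $n$
$$\log\widehat\Omega(n)+T(X)\le-\delta\mathcal R(X)-(B+o(1))\epsilon(X). \tag{2.12}$$
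In the other direction, apply the construction of $m_0$ at any large $X_0$. It gives an $n$ with $X\sim X_0$. Since $T$ is convex, $T(X)-T(X_0)+\delta w(X_0)(X-X_0)\ge0$. For this $n$ it follows that
$$\log\widehat\Omega(n)+T(X)\ge-\delta\mathcal R(X_0)-(B+o(1))\epsilon(X_0). \tag{2.13}$$
No hypothesis on the zeros has been used so far.

**Proof of Theorem 3(i).** We use the absolutely convergent explicit formula
$$\int_0^t\big(\psi_K(v)-v\big)\,dv=-\sum_\rho\frac{t^{\rho+1}}{\rho(\rho+1)}+O(t\log t).$$
Insert it into $\mathcal R$ after one integration by parts, and undo that integration in each term. This gives
$$\mathcal R(X)=\sum_\rho\frac1\rho\int_X^\infty w'(t)\,t^\rho\,dt+O(X^{-k}).$$
Under $\mathrm{RH}_K$, a further integration by parts yields
$$-\int_X^\infty w'(t)\,t^\rho\,dt=\frac{kX^{\rho-k}}{(k-\rho)\log X}+O\Big(\frac{X^{1/2-k}}{|\rho|\log^2X}\Big).$$
Since $\sum|\rho|^{-2}$ converges, $-\mathcal R(X)=\epsilon(X)\big(F(\log X)+o(1)\big)$. The function $F$ is bounded and uniformly continuous. So (2.12) and (2.13) give the bound and its optimality. ∎

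**Proof of Theorem 3(ii).** We may assume $\beta<1$. The hypothesis and (2.13) imply $\mathcal R(X)\ge-CX^{\beta-k}$ for all large $X$.

Write $-w'(t)=t^{-k-1}/g(t)$. For large $t$ we have $g\asymp\log t$ and $0<g'\ll1/t$. Therefore
$$\mathcal U(X):=\int_X^\infty\frac{\psi_K(t)-t}{t^{k+1}}\,dt=g(X)\mathcal R(X)+\int_X^\infty g'(t)\mathcal R(t)\,dt\ge-X^{\beta'-k}$$
for any $\beta'>\beta$ and all large $X$. For $\mathrm{Re}\,z>1$,
$$\int_1^\infty\mathcal U(X)X^{k-z-1}\,dX=\frac{\mathcal H(z)-\mathcal H(k)}{k-z},\qquad\mathcal H(z)=-\frac{\zeta_K'(z)}{z\,\zeta_K(z)}-\frac1{z-1}.$$
The right side is regular on the positive real axis, because $\zeta$ and $L(\cdot,\chi_4)$ have no zeros there.

Landau's theorem [21, Lemma 15.1] says that the Mellin transform of an eventually nonnegative function is singular at its abscissa of convergence. Applied to $\mathcal U(X)+X^{\beta'-k}$, it shows that $\mathcal H$ is holomorphic for $\mathrm{Re}\,z>\beta'$. Hence $\zeta_K$ has no zero there. ∎

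**Proof of the Corollary.** If the inequality holds for all large $n$, Theorem 3(ii) gives $\mathrm{RH}_K$. So we may assume $\mathrm{RH}_K$. Since $F$ is almost periodic, Theorem 3(i) gives
$$\limsup_{n\to\infty}\frac{\log\widehat\Omega(n)+T(X)}{\epsilon(X)}=\delta\sup_tF(t)-B. \tag{2.14}$$
We determine the sign of the right side.

For odd $r$ we have $B<0$, and $\sup F\ge0$ because $F$ has mean zero. So (2.14) is positive.

For even $r$ we use the classical facts $|\gamma|>14$ and $\sum|\rho|^{-2}=2+\gamma_E-\log4\pi=0.04619\ldots$, where $\gamma_E$ is Euler's constant. If $r=4$, then
$$|F|\le3\sum_\rho|\rho|^{-2}<0.139<0.146<\tfrac65\big(2^{1/6}-1\big)=B.$$
So (2.14) is negative.

If $r\ge6$, put $a=k-\frac12\ge\frac92$. Then
$$F(0)=\sum_\rho\mathrm{Re}\Big(\frac1\rho+\frac1{k-\rho}\Big)\ge\sum_\rho\frac a{a^2+\gamma^2}\ge\frac{196a}{a^2+196}\sum_\rho|\rho|^{-2}>\frac{0.8}k.$$
On the other hand $B\le\frac{10}9\cdot\frac1{2k}<\frac{0.6}k$. So (2.14) is positive. ∎

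In particular, the Riemann hypothesis is equivalent to
$$\Omega_{SU(5)}(2m-6)<\frac{\zeta(3)}8\,m^3\exp\Big(-\int_{\log m}^\infty\frac{dt}{t^3\log t}\Big)\qquad\text{for all large }m. \tag{2.15}$$
The corresponding inequality for $SU(7)$ is false.

## 3 String theory and the cancellations

The $SU(N)$ theory is dual to type IIB string theory on $AdS_5\times S^5$ [22]. Its index can be written as [4]
$$I_{SU(N)}(q)=\prod_{l\ge1}\frac1{(1-q^{2l})^3}\ \sum_{j\ge0}(-1)^j\left[\binom{N+j}N+\binom{N+j-1}N\right]q^{jN+j^2}. \tag{3.1}$$
In the interpretation of [23], the product counts Kaluza–Klein modes, and the $j$-th term of the sum comes from $j$ wrapped D3-branes. The coefficients of the product are three-colored partition numbers, of size $e^{\pi\sqrt n+O(\log n)}$ for even $n$.

For odd $N$, Theorem 1 shows that the branes remove this exponential growth completely. Theorem 2 identifies what is left for $N\ge5$:
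$$\Omega_{SU(N)}(n)=\frac{\pi^{N-1}\,\sigma_{N-2}(m)}{N!\,(N-2)!\,\zeta(N-1)}\Big(1+O(m^{-1/3})\Big),\qquad m=\frac n2+\frac{N^2-1}8. \tag{3.2}$$
The cancellation observed in [3] thus occurs for every odd $N$, and it does not depend on the Riemann hypothesis. By (1.5), the zeros enter the maximal degeneracies only at relative order $(\log n)^{5/2-N}/\log\log n$.

For even $N$ we have $\nu=1$. The exponent $\pi\sqrt n$ in (1.2) is then the same as that of the Kaluza–Klein modes alone, so the branes do not reduce it. Including the decoupled $U(1)$ multiplet restores the cancellation.

The $U(N)$ index therefore grows polynomially for every $N$. Its extreme values detect $\zeta(s)$ for even $N$, and $\zeta(s)L(s,\chi_4)$ for odd $N\ge3$.

The orthogonal and symplectic theories are dual to orientifolds on $AdS_5\times\mathbb{RP}^5$ [24]. Here the cancellation is incomplete whenever the group is semisimple, and
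$$\log|\Omega_G(n)|=\pi\sqrt{\nu n}+O(\log n),\qquad \nu=\begin{cases}r-2,&G=SO(2r),\ r\text{ odd},\\ r,&\text{otherwise}.\end{cases} \tag{3.3}$$
With $L_0=n/2$, this is Cardy growth with effective central charge $3\nu$. It increases linearly with the rank, whereas on $S^5$ the exponent stays bounded as $N$ grows.

## 4 Discussions

We have determined the growth of the Schur index for every compact connected gauge group. The results explain in three steps why $SU(3)$ appeared in [3].

1. Among simple groups, only $SU(N)$ with odd $N$ has a polynomially growing index.
2. Among these, only $SU(3)$ and $SU(5)$ obey a bound of Robin's form.
3. Only $SU(3)$ has an unbounded normalized divisor sum, which produces the factor $\log\log m$.

The link to zeta zeros itself is much more general. Every gauge group exhibits it after enough free multiplets are added. Exactly two Dedekind zeta functions arise in this way, and the parity of the rank selects between them. The ordinates of their zeros are the frequencies of the upper envelope (1.5) of the BPS degeneracies.

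Our estimates are for fixed $G$ and large $n$. Unlike Robin's inequality, (2.15) does not come with an explicit threshold. It would be useful to find one, and to obtain estimates uniform in $N$ that locate the transition from Kaluza–Klein growth to the arithmetic regime (3.2). It is also natural to ask whether flavor fugacities at roots of unity bring in other Dirichlet $L$-functions.
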